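\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\diamond$\par\medskip}

\begin{document}
\title{Unavoidable families of oriented cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of oriented cycles is unavoidable if every oriented graph of
sufficiently large chromatic number contains a subdivision of one of its
members. Cohen, Havet, Lochet and Nisse showed that no finite family is
unavoidable and asked which infinite families are. We answer this for all
families closed under powers, where the $k$th power of a cycle repeats its
orientation pattern $k$ times. Call a sink (source) of a cycle sharp if both
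of its neighbours are sources (sinks). A family closed under powers is
unavoidable if and only if some member has a sharp sink and some member has
a sharp source. To prove necessity we construct oriented graphs of
arbitrarily large girth and chromatic number in which every cycle has a
sharp sink. Thus large chromatic number does not even force a cycle whose
blocks all have length at least two. For arbitrary families we give a
necessary condition and a sufficient condition which differ only in which
numbers of blocks have to occur. We also determine the oriented paths which
can be contained in all cycles of an oriented graph of large chromatic
number.

\medskip\noindent{\bf Keywords:} oriented cycle, antidirected cycle,
subdivision, chromatic number, bipartite representation
\end{abstract}

\section{Introduction}

Terminology which is not introduced here follows~\cite{BG}. All our digraphs
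are finite oriented graphs. Paths, cycles, girth and the chromatic number
$\chi(D)$ refer to the underlying graph of $D$. A {\bf block} of an oriented
path or cycle is a maximal directed subpath. A cycle which is not directed
has $n$ sources and $n$ sinks for some $n\ge1$, and these cut it into $2n$
blocks. We denote it by $C(b_1,\dots,b_{2n})$ if the blocks, read from a
source, have lengths $b_1,\dots,b_{2n}$. Its subdivisions are the cycles
$C(c_1,\dots,c_{2n})$ with $c_i\ge b_i$ for all $i$. A path or cycle is
{\bf antidirected} if it has no directed subpath of length two.

A family $\mathcal C$ of oriented cycles is {\bf unavoidable} if there is an
integer $c$ such that every oriented graph $D$ with $\chi(D)\ge c$ contains
a subdivision of a member of $\mathcal C$. Otherwise it is {\bf avoidable}.
The antidirected cycles form an unavoidable family by a result of Grant,
Jaeger and Payan~\cite{GJP}. Cohen, Havet, Lochet and Nisse~\cite{CHLN}
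proved that, for $k\ge2$, chromatic number $8k-7$ forces an antidirected
cycle of length at least $2k$. They also constructed, for every $b$, acyclic
oriented graphs of arbitrarily large chromatic number in which all cycles
have more than $b$ blocks. Hence every finite family is avoidable. This led
them to the following question, which is the second part
of~\cite[Problem~9]{CHLN}.

\begin{problem}\label{main}
Which infinite families of oriented cycles are unavoidable?
\end{problem}

Single cycles can be forced under further hypotheses, such as strong
connectivity~\cite{CHLN} or linear minimum out-degree~\cite{KMS}, but we
know of no subsequent progress on Problem~\ref{main} itself.

The {\bf $k$th power} $C^k$ of an oriented cycle $C$ is the cycle of length
$k|V(C)|$ obtained by repeating the sequence of forward and backward arcs of
$C$ exactly $k$ times. A family is {\bf closed under powers} if it contains
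all powers of its members. Examples are the long antidirected cycles, the
cycles with a given periodic pattern, the cycles whose block lengths lie in
a given set, and the cycles of length greater than $r$ which avoid a given
list of oriented paths of length at most $r$. A sink or source of a cycle is
{\bf sharp} if both blocks incident with it have length one. We solve
Problem~\ref{main} for families closed under powers. By
Theorem~\ref{char}, such a family is unavoidable precisely when it has a
member with a sharp sink and a member with a sharp source. For arbitrary
families our answer is not complete. Theorem~\ref{general} shows that such
members, with blocks of bounded length, are needed for infinitely many
numbers of blocks, and suffice if they exist for all large even numbers of
blocks.

\medskip

We proceed as follows. In Section~\ref{consec} we construct oriented graphs
of large girth and chromatic number in which every cycle has a sharp sink.
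This strengthens the construction of~\cite{CHLN} and gives all our necessary
conditions. In Section~\ref{laysec} we use a version of the bipartite
representation with several layers to show that the construction is best
possible: large chromatic number forces a cycle in which all but two
consecutive blocks are long. In Section~\ref{subsec} we gain control over
the number of blocks by finding subdivisions of dense graphs in which every
edge is replaced by the same oriented path. The characterization is derived
in Section~\ref{charsec}, and the last section discusses what remains open.

\section{Forcing a sharp sink in every cycle}\label{consec}

We will use the following theorem of Alon, Kostochka, Reiniger, West and
Zhu.

\begin{theorem}\label{aug}{\rm\cite[Theorem 1.3]{AKRWZ}}
For all positive integers $d,r,g$ there is a simple graph of girth at least
$g$ which is obtained from a complete $d$-ary rooted tree by adding edges
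from each leaf to $r$ of its ancestors.
\end{theorem}

The added edges are called {\bf augmenting}. Our construction places copies
of a smaller graph along a tree and adds one vertex for each branch. This
variant of Zykov's construction~\cite{Z} also underlies the twincut graphs
of~\cite{twincut}. We combine it with Theorem~\ref{aug} and analyse the
orientations of the cycles.

\begin{theorem}\label{cons}
For all $k\ge2$ and $g\ge3$ there is an oriented graph $D_{k,g}$ of
chromatic number $k$ and girth at least $g$ which has no directed path of
length $k$, and in which every cycle has a sharp sink.
\end{theorem}

\pf We use induction on $k$, taking a single arc for $D_{2,g}$. Suppose that
$H=D_{k,g}$ has been constructed and put $W=V(H)$. Let $G$ be given by
Theorem~\ref{aug} for $d=|W|^k$, $r=k$ and $g$. Let $T$ be its tree and $m$
the height of $T$. We identify the nodes of $T$ at depth $i$ with the words
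of length $ki$ over the alphabet $W$, in such a way that ancestors are
prefixes. For a leaf $x$, let $a_1(x)<\dots<a_k(x)\le m-1$ be the depths of
the ancestors joined to $x$ by augmenting edges.

Define an oriented graph $D$ as follows. For every word $\sigma$ of length
less than $km$, including the empty word, take a copy $H_\sigma$ of $H$ on
the vertex set $\{\sigma w:w\in W\}$. These copies are disjoint and their
vertices are the nonempty words of length at most $km$. For every word $x$
of length $km$ add a {\bf new} vertex $s_x$, with arcs from $s_x$ to the
prefixes of $x$ of lengths $ka_j(x)+j$, for $j=1,\dots,k$.

The new vertices are sources of $D$. Hence $D$ has no directed path of
length $k+1$, and $\chi(D)\le k+1$. Suppose that $D$ has a proper colouring
with colours $1,\dots,k$. Every $H_\sigma$ uses all $k$ colours. So we can
choose a word $x$ of length $km$, letter by letter, such that the colour of
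its prefix of length $i$ is congruent to $i$ modulo $k$ for all $i\ge1$.
Then $s_x$ has a neighbour of every colour, a contradiction. Thus
$\chi(D)=k+1$.

Let $C$ be a cycle of $D$. If $C$ has no new vertex, then it lies in a copy
of $H$, so it has length at least $g$ and a sharp sink. We may therefore
assume that $C$ contains a new vertex.

We first bound the length of $C$. Map $s_x$ to the leaf $x$ of $T$, and map
all vertices of $H_\sigma$ to the prefix of $\sigma$ of length
$k\lfloor|\sigma|/k\rfloor$, regarded as a node of $T$. The $j$th arc
leaving $s_x$ is then mapped to the augmenting edge from $x$ to its ancestor
at depth $a_j(x)$. So distinct arcs leaving new vertices are mapped to
distinct edges of $G$, while all other arcs are collapsed. The image of $C$
is therefore a closed trail of $G$ with at least one edge, and hence $C$ has
length at least $g$.

It remains to find a sharp sink. Choose a copy $H_\sigma$ meeting $C$ with
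$|\sigma|$ minimum. Since $C$ is not contained in $H_\sigma$, it has an arc
$s_xz$ with $z\in V(H_\sigma)$. Let $S$ consist of all words having $z$ as a
proper prefix, and of all $s_y$ such that $z$ is a prefix of $y$. Adjacent
words have the same length and differ only in their last letter, and the
neighbours of $s_y$ are prefixes of $y$. It follows that every neighbour of
a vertex of $S$ lies in $S$ or is a prefix of $z$. By the choice of
$\sigma$, no proper prefix of $z$ is on $C$. As $C-z$ is connected and
contains $s_x\in S$, we get $V(C-z)\subseteq S$. All neighbours of $z$ in
$S$ are new vertices, and so both neighbours of $z$ on $C$ are sources. Thus
$z$ is a sharp sink of $C$ and we may take $D_{k+1,g}=D$. \qed

Note that every cycle of $D_{k,g}$ has more than $g/k$ blocks. Reversing all
arcs of $D_{k,g}$ gives an oriented graph in which every cycle has a sharp
source.

\section{The layered representation}\label{laysec}

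For $\ell\ge1$, the {\bf layered representation} $B_\ell(D)$ of a digraph
$D$ is the graph on $V(D)\times\{0,\dots,\ell\}$ with an edge between
$(u,i)$ and $(v,i+1)$ whenever $uv$ is an arc of $D$ and $0\le i<\ell$. For
$\ell=1$ this is the bipartite representation, which turns antidirected
trails into ordinary trails, see~\cite{BBJK}.

An {\bf $(\ell,K)$-core} of $D$ is a sequence $V_0,\dots,V_\ell$ of nonempty
vertex sets, not necessarily disjoint, such that for $0\le i<\ell$ every
vertex of $V_i$ has at least $K$ out-neighbours in $V_{i+1}$ and every
vertex of $V_{i+1}$ has at least $K$ in-neighbours in $V_i$. For $\ell=1$ a
core is forced by large average degree, see for instance~\cite{KS}. This
fails for $\ell\ge2$, since a dense digraph need not have a directed path of
length two, but large chromatic number is enough.

\begin{lemma}\label{core}
If $\ell,K\ge1$ and $\chi(D)\ge4\ell K$, then $D$ has an $(\ell,K)$-core.
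\end{lemma}

\pf Delete vertices of $B_\ell(D)$ one at a time, for as long as one of the
following rules applies.
\begin{itemize}
\item[($+$)] Delete $(v,i)$ if $i<\ell$ and it has fewer than $K$ remaining
neighbours in layer $i+1$.
\item[($-$)] Delete $(v,i)$ if $i>0$ and it has fewer than $K$ remaining
neighbours in layer $i-1$.
\end{itemize}
Label each deleted vertex with the sign of the rule which was used. If some
vertex survives, then every layer has a survivor and the survivors define an
$(\ell,K)$-core.

Suppose that all vertices are deleted. For each $v\in V(D)$, the label of
$(v,0)$ is $+$ and the label of $(v,\ell)$ is $-$. Hence we can partition
$V(D)$ into sets $W_0,\dots,W_{\ell-1}$ such that $(v,i)$ has label $+$ and
$(v,i+1)$ has label $-$ for all $v\in W_i$. Charge an arc $uv$ of $D[W_i]$
to $u$ if $(u,i)$ was deleted before $(v,i+1)$, and to $v$ otherwise. Each
vertex is charged with at most $K-1$ leaving arcs and at most $K-1$ entering
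arcs. So every subdigraph of $D[W_i]$ has average degree at most $4(K-1)$,
which gives $\chi(D[W_i])\le4K-3$. Summing over $i$ we get
$\chi(D)<4\ell K$, a contradiction. \qed

Given an $(\ell,K)$-core, a {\bf zigzag} is a path $x_0x_1\dots x_m$ of $D$
together with {\bf levels} $h_0,\dots,h_m$ such that
\begin{itemize}
\item $h_0\in\{0,\ell\}$, and the levels run back and forth between $0$ and
$\ell$ in steps of one, changing direction only at $0$ and $\ell$;
\item $x_j\in V_{h_j}$ for all $j$, and each arc of the path is directed
from the lower to the higher level.
\end{itemize}
All blocks of a zigzag, except possibly the last, have length $\ell$. The
vertex $x_m$ has at least $K$ neighbours which lie in the set required at
the next level and are joined to $x_m$ in the required direction. We call
them {\bf candidates}. Any candidate outside the zigzag extends it.

\begin{theorem}\label{single}
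Let $\ell,n\ge1$. If $\chi(D)\ge8n\ell^2$, then $D$ has a cycle $Z$ with at
least $2n$ blocks, and a source or sink $z$ of $Z$, such that every block of
$Z$ which is not incident with $z$ has length $\ell$.
\end{theorem}

\pf By Lemma~\ref{core}, $D$ has an $(\ell,2n\ell)$-core. Let
$x_0x_1\dots x_m$ be a longest zigzag. All candidates lie on it, so some
candidate $x_i$ satisfies $m-i\ge2n\ell$. Let $Z$ be the cycle
$x_ix_{i+1}\dots x_mx_i$. Since $x_i$ is a candidate, a vertex $x_j$ with
$i<j\le m$ is a source or sink of $Z$ exactly when $\ell$ divides $j$. There
are at least $2n$ such vertices. Let $y$ be the first of them and $y'$ the
last. The blocks between $y$ and $y'$ along the zigzag have length $\ell$.
If $x_i$ is a source or sink of $Z$, then the rest of $Z$ consists of the
two blocks at $x_i$ and we take $z=x_i$. Otherwise the rest of $Z$ is a
single block and we take $z=y$. \qed

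Together with Theorem~\ref{cons}, this determines which paths can be present
in all cycles.

\begin{corollary}
Let $P$ be an oriented path. There are oriented graphs of arbitrarily large
chromatic number in which every cycle contains a copy of $P$ if and only if
$P$ is antidirected and has length at most four.
\end{corollary}

\pf In a cycle of length at least five, a sharp sink is the middle vertex of
an antidirected path of length four. Every antidirected path of length at
most four is contained in this path or in its converse. So $D_{k,5}$ or its
converse has the required property.

If $P$ is not antidirected, then it is avoided by antidirected cycles, and
these exist whenever $\chi(D)\ge9$ by~\cite{CHLN}. If $P$ is antidirected of
length at least five, then every cycle containing $P$ has three blocks of
length one. Hence $P$ is avoided by the cycle given by Theorem~\ref{single}
with $\ell=2$. \qed

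\section{Subdivisions of dense graphs}\label{subsec}

Theorem~\ref{single} gives no control over the exact number of blocks, while
the number of blocks of a power of $C$ is a multiple of that of $C$. The
purpose of this section is to supply this control.

An {\bf $(\ell,t)$-link} is an oriented path with exactly $2t$ blocks, in
which the first and the last block have the same length, at most $\ell$, and
all other blocks have length $\ell$. The ends of a link are both sinks or
both sources, and some automorphism of the link exchanges them. Up to
isomorphism there are $2\ell$ such links.

\begin{theorem}\label{dense}
For all positive integers $\ell,t,d$ there is an integer $c$ with the
following property. If $\chi(D)\ge c$, then there are an $(\ell,t)$-link $Q$
and a simple graph $\Gamma$ of average degree at least $d$ such that $D$
contains the subdivision of $\Gamma$ in which each edge is replaced by a
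copy of $Q$.
\end{theorem}

A {\bf link system} on a nonempty set $A\subseteq V(D)$ is a set of pairwise
internally disjoint $(\ell,t)$-links in $D$ which have their ends in $A$ and
their inner vertices outside $A$, and no two of which have the same pair of
ends. Theorem~\ref{dense} follows by applying the next lemma with $\ell d$
in place of $d$ and keeping the links of the most frequent isomorphism type.

\begin{lemma}\label{system}
For all positive integers $\ell,t,d$ there is an integer $c$ such that every
oriented graph $D$ with $\chi(D)\ge c$ has a link system with at least
$d|A|$ links on some nonempty set $A$.
\end{lemma}

In the proof we repeatedly take a maximal system of short paths and add its
inner vertices to the set of possible ends. Maximal systems of paths are
used in a similar way in the study of shallow topological minors of
undirected graphs, see~\cite{GKRSS}.

\medskip

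\pf Put
\[
L=t\ell,\qquad M=L+1,\qquad q=M^{t-1},\qquad
s=1+\ell\sum_{i=1}^{t-1}M^i,
\]
\[
e=8dL,\qquad R=2qL,\qquad \gamma=(1+2dL)^R,\qquad p=\frac1{4\gamma s}.
\]
Choose $f$ so large that a binomial random variable with parameters $f$ and
$p$ is less than $e$ with probability at most $1/(2q)$. Let
$K=2s+(qf+1)L$ and $c=4\ell K$. Suppose that $\chi(D)\ge c$, and fix an
$(\ell,K)$-core by Lemma~\ref{core}. Assume for a contradiction that
\begin{equation}\label{sparse}
\mbox{every link system on a nonempty set $A$ has fewer than $d|A|$ links.}
\end{equation}

\noindent{\it Bushes and tails.}
A {\bf bush} is a rooted subtree of $D$, with a level assigned to each
vertex, which arises from the complete $M$-ary tree of height $t-1$ by
replacing each edge by a path of length $\ell$, and in which every path
starting at the root is a zigzag. The vertices of the $M$-ary tree are the
{\bf nodes} of the bush and its leaves are the {\bf tips}. A bush has $s$
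vertices and $q$ tips, and every node has level $0$ or $\ell$. (For $t=1$ a
bush is a single vertex, which is both its root and its tip.) Since
$K\ge s$, a bush can be built greedily. Let $\mathcal B$ be a maximal family
of vertex-disjoint bushes and let $U$ be the union of their vertex sets.
Then $|U|=s|\mathcal B|>0$ and every bush meets $U$.

A {\bf tail} at a tip $u$ is a zigzag of length between $1$ and $L$ which
starts at $u$, with the level that $u$ has in its bush, and ends in $U$. For
each $B\in\mathcal B$ we choose $f$ tails at every tip of $B$, such that
after removing their first vertices these $qf$ tails are disjoint from each
other and from $B$. This can be done one tail at a time. To find a new tail
at $u$, greedily build a zigzag of length $\ell$ from $u$ to some vertex
$w$, and then a bush $B'$ rooted at $w$ with the level just reached, never
reusing a vertex of $B$, of an earlier tail of $B$, or of the part already
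built. Fewer than $K$ vertices are excluded at any step, so a candidate is
always available. The bush $B'$ meets $U$, and the path from $u$ through $w$
to a vertex of $V(B')\cap U$ is the required tail.

\medskip\noindent{\it A small set of ends.}
Form $A_0$ by selecting each vertex of $U$ independently with probability
$p$. Call $B\in\mathcal B$ {\bf rich} if at each of its tips at least $e$ of
the chosen tails end in $A_0$. The tails at a tip have distinct last
vertices, so by the choice of $f$ each bush is rich with probability at
least $1/2$. The expectation of $\gamma|A_0|$ is $|\mathcal B|/4$. We may
therefore fix $A_0$ such that there are more than $\gamma|A_0|$ rich bushes.
In particular there is a rich bush, and so $A_0\ne\emptyset$.

For $j=0,\dots,R-1$, let $\mathcal P_j$ be a maximal link system on $A_j$,
and obtain $A_{j+1}$ from $A_j$ by adding all inner vertices of the links of
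$\mathcal P_j$. A link has fewer than $2L$ inner vertices, so (\ref{sparse})
gives $|A_{j+1}|\le(1+2dL)|A_j|$. Thus $|A_R|\le\gamma|A_0|$. As the bushes
of $\mathcal B$ are disjoint, some rich bush $B$ is disjoint from $A_R$. We
will use $B$ to enlarge one of the systems $\mathcal P_j$.

\medskip\noindent{\it Choosing $j$.}
At each tip of $B$ keep exactly $e$ tails which end in $A_0$. For such a
tail $P$, let $\lambda_j(P)$ be the distance along $P$ from the tip to the
first vertex in $A_j$. Then
\[
L\ge\lambda_0(P)\ge\lambda_1(P)\ge\dots\ge\lambda_R(P)\ge1.
\]
Say that $P$ is {\bf cut} in round $j$ if $\lambda_{j+1}(P)<\lambda_j(P)$.
Each of the $qe$ tails is cut in fewer than $L$ rounds. Hence there is a
round $j<R$ in which fewer than $qeL/R=e/2$ tails are cut. Fix this $j$.
Every tip $u$ has more than $e/2=4dL$ tails which are not cut in round $j$.
So we can choose $\mu(u)\in\{1,\dots,L\}$ such that at least $4d$ of these
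uncut tails $P$ satisfy $\lambda_j(P)=\mu(u)$.

\medskip\noindent{\it Choosing two tips.}
For $1\le\mu\le L$ put $r(\mu)=t-\lceil\mu/\ell\rceil$, so that
$0\le r(\mu)\le t-1$. We claim that there are tips $u,u'$ and a value $\mu$
such that $\mu(u)=\mu(u')=\mu$ and the nearest common ancestor $w$ of $u$
and $u'$ lies exactly $r(\mu)$ generations above them in the $M$-ary tree.
If $r(\mu(u))=0$ for some tip $u$, then we take $u=u'=w$. Suppose that this
does not happen and that the claim fails. Then for each value $\mu$ in use,
every node $r(\mu)$ generations above the tips has at most one child whose
subtree contains a tip of value $\mu$. So at most $q/M$ tips have value
$\mu$, and there are at most $Lq/M<q$ tips altogether. This contradiction
proves the claim.

\medskip\noindent{\it Finding a new link.}
Take $2d$ uncut tails at $u$ and $2d$ further uncut tails at $u'$, all with
$\lambda_j=\mu$, and truncate each at its first vertex in $A_j$. Their last
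vertices form two disjoint subsets $X,X'$ of $A_j$, each of size $2d$. The
links of $\mathcal P_j$ with both ends in $X\cup X'$ form a link system on
$X\cup X'$, so by (\ref{sparse}) there are fewer than $4d^2$ of them. Hence
some $x\in X$ and $x'\in X'$ are not joined by a link of $\mathcal P_j$.

Let $Q$ be the path formed by the truncated tail from $u$ to $x$, the path
of $B$ between $u$ and $u'$, and the truncated tail from $u'$ to $x'$. Then
$Q$ consists of two zigzags which start at $w$ with the same level. Each has
length $r(\mu)\ell+\mu$, and hence has $r(\mu)+\lceil\mu/\ell\rceil=t$
blocks. Thus $Q$ is an $(\ell,t)$-link. No inner vertex of $Q$ is in
$A_{j+1}$, because $B$ avoids $A_R$ and the two tails are not cut in round
$j$. So $\mathcal P_j\cup\{Q\}$ is a link system on $A_j$, contradicting the
maximality of $\mathcal P_j$. \qed

\section{Characterizing unavoidable families}\label{charsec}

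We can now prove our main result. Subdividing a cycle preserves its sources,
its sinks and its number of blocks, and does not shorten any block. In
particular, a cycle has a sharp sink whenever one of its subdivisions does,
and likewise for sources.

\begin{theorem}\label{char}
Let $\mathcal C$ be a family of oriented cycles which is closed under
powers. Then $\mathcal C$ is unavoidable if and only if some member of
$\mathcal C$ has a sharp sink and some member of $\mathcal C$ has a sharp
source.
\end{theorem}

\pf Suppose that $\mathcal C$ is unavoidable. For large $k$, both $D_{k,3}$
and its converse contain a subdivision of a member of $\mathcal C$. By
Theorem~\ref{cons} the first of these members has a sharp sink and the
second has a sharp source.

Conversely, let $C_1\in\mathcal C$ have $2n_1$ blocks and a sharp sink, and
let $C_2\in\mathcal C$ have $2n_2$ blocks and a sharp source. Let $\ell$ be
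the largest length of a block of $C_1$ or $C_2$, and put $t=n_1n_2$ and
$d=2$. Consider an oriented graph $D$ with $\chi(D)\ge c$, where $c$ is as
in Theorem~\ref{dense}, and let $Q$ and $\Gamma$ be given by that theorem.
The graph $\Gamma$ has a cycle, say of length $m$. The corresponding cycle
$Z$ of $D$ has $2tm$ blocks, and every block not incident with a vertex of
$\Gamma$ has length $\ell$.

Suppose that the ends of $Q$ are sinks. Then the vertices of $\Gamma$ on $Z$
are every $t$th sink of $Z$. The cycle $C_1^{n_2m}\in\mathcal C$ also has
$2tm$ blocks. Starting from one of its sharp sinks, every $n_1$th sink is
sharp, and hence so is every $t$th sink. Align these $m$ sharp sinks with
the vertices of $\Gamma$ on $Z$. The blocks of $C_1^{n_2m}$ incident with
them have length one and all its other blocks have length at most $\ell$.
Thus $Z$ is a subdivision of $C_1^{n_2m}$. If the ends of $Q$ are sources,
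then in the same way $Z$ is a subdivision of $C_2^{n_1m}$. \qed

For example, the powers of $C(1,1,1,b)$ form an unavoidable family for every
$b$. The powers of $C(1,1,2,2)$ form an avoidable family, and so do the
powers of $C(2,1,1,2)$, but the union of these two families is unavoidable.

Very few powers may suffice. Liu and Montgomery~\cite{LM} proved that there
is a constant $d$ such that every graph of average degree at least $d$ has a
cycle whose length is a power of two.

\begin{corollary}\label{two}
Let $C$ be an oriented cycle. The family $\{C^{2^j}:j\ge1\}$ is unavoidable
if and only if $C$ has both a sharp sink and a sharp source.
\end{corollary}

\pf A power of $C$ has a sharp sink or source only if $C$ has one of the
same kind, so necessity follows from Theorem~\ref{cons}. For sufficiency,
let $C$ have $2t$ blocks, all of length at most $\ell$. Apply
Theorem~\ref{dense} with the constant $d$ of~\cite{LM} and choose a cycle of
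$\Gamma$ of length $2^j$. The alignment used in the previous proof shows
that the corresponding cycle of $D$ is a subdivision of $C^{2^j}$. \qed

We turn to arbitrary families. Let $N^-_\ell(\mathcal C)$ be the set of all
$n$ such that $\mathcal C$ has a member with a sharp sink and exactly $2n$
blocks, all of length at most $\ell$. Define $N^+_\ell(\mathcal C)$ in the
same way with a sharp source.

\begin{theorem}\label{general}
Let $\mathcal C$ be any family of oriented cycles.
\begin{enumerate}
\item[(a)] If $\mathcal C$ is unavoidable, then for some $\ell$ both
$N^-_\ell(\mathcal C)$ and $N^+_\ell(\mathcal C)$ are infinite.
\item[(b)] If both $N^-_\ell(\mathcal C)$ and $N^+_\ell(\mathcal C)$ contain
all integers $n\ge n_0$, then every oriented graph of chromatic number at
least $8n_0\ell^2$ contains a subdivision of a member of $\mathcal C$.
\end{enumerate}
\end{theorem}

\pf Suppose that chromatic number $k\ge2$ forces a subdivision of a member
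of $\mathcal C$. For every $g\ge3$, the graph $D_{k,g}$ contains such a
subdivision. The member in question has a sharp sink and more than $g/k$
blocks, all of length less than $k$. So $N^-_k(\mathcal C)$ is infinite, and
by reversing all arcs we see that $N^+_k(\mathcal C)$ is infinite too. This
proves (a).

For (b), Theorem~\ref{single} gives a cycle $Z$ with $2n\ge2n_0$ blocks and
a source or sink $z$ such that all blocks not incident with $z$ have length
$\ell$. If $z$ is a sink, take a member $C$ which shows that
$n\in N^-_\ell(\mathcal C)$ and align a sharp sink of $C$ with $z$. Then $Z$
is a subdivision of $C$. If $z$ is a source we use $N^+_\ell(\mathcal C)$
instead. \qed

\section{Remarks and open problems}

Neither condition in Theorem~\ref{general} characterizes unavoidability,
even for families of antidirected cycles. Corollary~\ref{two} with
$C=C(1,1,1,1)$ shows that the condition in (b) is not necessary. To see that
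the condition in (a) is not sufficient, put $n_1=2$ and, for $k\ge2$, let
$D_k=D_{k,2kn_{k-1}}$ and $n_k=n_{k-1}+|V(D_k)|$. Every cycle of $D_k$ has
more than $2n_{k-1}$ and fewer than $2n_k$ blocks. So the antidirected
cycles of lengths $2n_1,2n_2,\dots$ form an avoidable family. A solution of
Problem~\ref{main} for all families must therefore take into account how the
numbers of blocks are distributed among the integers. A natural first case
is the following.

\begin{question}
Let $\ell$ and $t$ be positive integers. Does every oriented graph of
sufficiently large chromatic number have a cycle in which the number of
blocks is a positive multiple of $2t$, and all blocks but two consecutive
ones have length at least $\ell$?
\end{question}

The first part of~\cite[Problem~9]{CHLN} asks for copies of the cycles
instead of subdivisions. Our necessary conditions apply to it unchanged.
Theorem~\ref{dense} gives new positive examples: for any $\ell$ and $t$,
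large chromatic number forces a cycle which is a concatenation of copies of
a single $(\ell,t)$-link. We do not have a characterization in this setting.

\begin{problem}
For which oriented cycles $C$ does every oriented graph of sufficiently
large chromatic number contain some power of $C$ as a subdigraph?
\end{problem}

\end{document}
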